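\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dM}{\Delta\mathbf{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bpi}{\boldsymbol{\pi}}
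\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title[Synchronization with vertex-dependent reinforcement]
{Synchronization of Reinforced Stochastic Processes with Vertex-dependent
Reinforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aletti, Crimaldi and Ghiglietti proved almost sure synchronization and
central limit theorems for a network of reinforced stochastic processes in
which all the vertices share one reinforcement sequence
$r_n\sim cn^{-\gamma}$, $1/2<\gamma\le1$. We let each vertex have its own
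sequence, with no prescribed rate and no relation between different vertices.
We prove that a strongly connected network synchronizes for all admissible
sequences if and only if it is not \emph{circular}, that is, its vertices
cannot be placed on a circle, not all at one point, so that every edge
advances by less than half a turn. The smallness condition imposed on the
sequences is necessary for synchronization at an interior value. We then give
a necessary and sufficient condition for the central limit theorem, without
diagonalizability. For a common regular sequence it is the divergence of an
explicit series. For sequences $c_jn^{-\gamma_j}$ we compute the rates and the
asymptotic covariances.
\end{abstract}

\maketitle

\noindent{\em 2020 AMS classification:} 60F05, 60F15, 60K35, 62L20, 91D30.

\section{Introduction}

Agents who learn from one another rarely do so at the same speed. A newcomer
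revises an opinion more readily than a veteran, a processor may update far
more often than its neighbors, and the roles of fast and slow components can
change over time. One may therefore ask how much of the tendency of an
interacting system to \emph{synchronize} is due to the topology of the
network, and how much to its components sharing one clock.

We study this question for the networks of reinforced stochastic processes of
Aletti, Crimaldi and Ghiglietti \cite{ACG}. Each vertex $j$ of a weighted
directed graph has an inclination $Z_{n,j}\in[0,1]$. It takes the action
$X_{n+1,j}=1$ with probability $\sum_i w_{i,j}Z_{n,i}$, and the action $0$
otherwise, and then updates
\[
Z_{n+1,j}=(1-r_{n,j})Z_{n,j}+r_{n,j}X_{n+1,j}.
\]
For instance, $Z_{n,j}$ may be the proportion of red balls in an urn which
receives new balls according to a schedule of its own. In \cite{ACG} the
matrix $W=[w_{i,j}]$ is irreducible and diagonalizable, and
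$r_{n,j}=r_n\sim cn^{-\gamma}$ with $1/2<\gamma\le1$. The main results there
(Theorems 3.1--3.3) are the almost sure convergence of all the inclinations to
one limit $Z_\infty$ and the corresponding central limit theorems (CLTs).

Here the $N$ sequences $(r_{n,j})_n$ are unrelated, so their ratios may
oscillate between $0$ and $\infty$. Irreducibility is then no longer enough:
on some networks a wave of opinions can rotate forever, even if all the
sequences are non-increasing, non-summable and square-summable. We identify
these networks exactly and prove synchronization on all the others. We also
determine exactly when the self-normalized CLT holds.

As for earlier work, the mean-field case goes back to \cite{DLM,CDM,CDLM}. For
a common sequence $(r_n)$, synchronization is completely characterized in
\cite{ACG-complete}, and the event $Z_\infty\in\{0,1\}$ is studied in
\cite{ACG-pol}. The CLTs of \cite{ACG} are extended to hierarchical and
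non-diagonalizable matrices in \cite{YJHB}, again for a common sequence
$r_n\sim cn^{-\gamma}$. In \cite{KS,DKS} the sampling and replacement rules
vary over the network, but all the steps are of order $1/n$. Deterministic
averaging with time-varying weights is usually treated under a bound on the
time between updates or a balance condition on the weights \cite{BT,HT,SJ},
and neither is available here. It is classical that asynchronous averaging can
fail \cite{BT}, and that the convergence of the Gauss--Seidel method for a
singular $M$-matrix depends on the cycles of its graph \cite{Sch}.

Several tools below are borrowed. The decomposition into a martingale and a
vanishing remainder is that of \cite{ACG}, with the Perron vector replaced by
Kolmogorov's absolute probability sequence. The vertex-by-vertex filtering of
the noise comes from \cite{Tsi}. The appearance of Schur complements in
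asymptotic covariances is known from two-time-scale stochastic approximation
\cite{KT,MP}, and random centerings are used for urns in \cite{MN}. The main
new ingredient is the contraction estimate of Proposition~\ref{prop}.

Section~\ref{s:model} fixes the setting. The results are stated in
Section~\ref{s:main} and proven in Section~\ref{s:proofs}.
Sections~\ref{s:ex}--\ref{s:var} contain examples, statistical consequences
and variants. Technical lemmas are deferred to the appendix.

\section{The Model}\label{s:model}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the Euclidean and maximum
norms and for the induced matrix norms, and we set
$\osc(\bx)=\max_jx_j-\min_jx_j$. Inequalities between vectors are entrywise,
while $\preceq$ is the usual order on symmetric matrices. A matrix is
\emph{positive stable} if its eigenvalues have positive real parts.

Let $V=\{1,\dots,N\}$ with $N\ge2$, and let $W$ be a non-negative matrix with
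$W^\top\one=\one$. The graph $G$ has an edge $(i,j)$ when $w_{i,j}>0$. Fix an
array of numbers $r_{n,j}\in[0,1)$ and put $R_n=\diag(r_{n,j})_{j\in V}$. The
initial vector $\bZ_0\in[0,1]^N$ may be random, and it is \emph{non-trivial}
if $P(\bZ_0\in\{\zero,\one\})<1$. Given
$\cF_n=\sigma(\bZ_0,\bX_1,\dots,\bX_n)$, the entries of $\bX_{n+1}$ are
independent Bernoulli variables with parameters $p_{n,j}=(W^\top\bZ_n)_j$, and
$\bZ_{n+1}=(I-R_n)\bZ_n+R_n\bX_{n+1}$. Equivalently,
\begin{equation}\label{dyn}
\bZ_{n+1}=A_n\bZ_n+R_n\dM_{n+1},\qquad A_n=I-R_nL,\qquad L=I-W^\top,
\end{equation}
where $\dM_{n+1}=\bX_{n+1}-W^\top\bZ_n$. The matrices $A_n$ are stochastic. We
set $\Phi_{n,k}=A_{n-1}\cdots A_k$, $\Phi_{k,k}=I$, and we call any solution
of the mean dynamics $\bx_{n+1}=A_n\bx_n$ a \emph{trajectory}.

Unless otherwise stated, the following three assumptions are in force.

\begin{ass}\label{A1}
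The matrix $W$ is irreducible.
\end{ass}

We denote by $\bnu$ the positive probability vector with $W\bnu=\bnu$, and by
$\lambda^*$ an eigenvalue of $W$ of largest real part among those different
from $1$.

\begin{ass}\label{A2}
For every $j$, we have $\sum_nr_{n,j}=\infty$.
\end{ass}

Split time into the blocks $\cI_{m,j}=\{n:\,m\le\sum_{k<n}r_{k,j}<m+1\}$. Let
$k_{m,j}(\eps)$ be the least cardinality of a subset of $\cI_{m,j}$ on which
the numbers $r_{n,j}$ add up to at least $\eps$, with $k_{m,j}(\eps)=\infty$
if there is no such subset.

\begin{ass}\label{A3}
For every $j$ and every $\eps>0$, we have $\sum_m2^{-k_{m,j}(\eps)}<\infty$.
\end{ass}

An array satisfying Assumptions~\ref{A2} and~\ref{A3} is called
\emph{admissible}. Assumption~\ref{A3} forces $r_{n,j}\to0$, but it is very
mild. It holds if $\sum_nr_{n,j}^p<\infty$ for some $p>1$, because H\"older's
inequality gives $\sum_mk_{m,j}(\eps)^{1-p}\le\eps^{-p}\sum_nr_{n,j}^p$. It
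also holds if $r_{n,j}\ln n\to0$, because $n\ge m$ on $\cI_{m,j}$ and so
$k_{m,j}(\eps)/\ln m\to\infty$.

We call the array \emph{regular} if, for each $j$, the numbers $r_{n,j}$ are
eventually positive and $r_{n+1,j}/r_{n,j}\to1$. None of these conditions
compares two vertices.

\begin{defi}
The graph $G$ is \emph{circular} if there is a non-constant map
$\theta:V\to\mathbb R/\mathbb Z$ such that
\[
\theta_j-\theta_i\in[0,1/2)\pmod 1\qquad\text{for every edge }(i,j).
\]
\end{defi}

Undirected graphs are not circular, whereas directed cycles of length at least
three are (see Section~\ref{s:ex}).

\section{Main results}\label{s:main}

The first theorem determines the networks on which, whatever the
reinforcement, there is a random variable $Z_\infty\in[0,1]$ such that
\begin{equation}\label{sync}
\bZ_n\stackrel{a.s.}{\longrightarrow}Z_\infty\one .
\end{equation}

\begin{theo}[Synchronization]\label{T1}\leavevmode
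\begin{itemize}
\item[(a)] If $G$ is not circular, then \eqref{sync} holds for every
admissible array and every $\bZ_0$.
\item[(b)] If $G$ is circular, there is an admissible regular array, made of
non-increasing square-summable sequences, with the following property. For
every non-trivial $\bZ_0$, with positive probability, $\osc(\bZ_n)$ does not
tend to zero and none of the processes $(Z_{n,j})_n$ converges.
\item[(c)] On any $G$, \eqref{sync} holds for every $\bZ_0$ if there are a
vertex $o$ and a constant $c$ such that $r_{n,o}\le c\,r_{n,j}$ for all $j$
and all large $n$.
\end{itemize}
\end{theo}

We turn to the fluctuations. Suppose that \eqref{sync} holds for a non-trivial
$\bZ_0$. By Lemma~\ref{steer} below, there are probability vectors $\bpi_k$
with $\lim_n\Phi_{n,k}=\one\bpi_k^\top$. Call $\by=(\by_k)_{k\ge0}$ an
\emph{adjoint sequence} if $\by_k=A_k^\top\by_{k+1}$ for all $k$. Then
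$\one^\top\by_k$ does not depend on $k$, and $\by_n^\top\bZ_n$ is a
martingale. The sequence $\bpi$ is adjoint, and we set
$\widetilde Z_n=\bpi_n^\top\bZ_n$. Define
\[
\cH=\Big\{\by\text{ adjoint}:\ \sum_k\|R_k\by_{k+1}\|^2<\infty\Big\}
\]
and, when $\bpi\in\cH$,
\begin{equation}\label{Sigma}
Q_{n,k}=\ind_{\{k\le n\}}\Phi_{n,k}-\one\bpi_k^\top,\qquad
\Sigma_n=\sum_{k\ge0}Q_{n,k+1}R_k^2Q_{n,k+1}^\top .
\end{equation}
All these objects are deterministic. The condition $\bpi\in\cH$ is automatic
for square-summable sequences.

\begin{theo}[Exact condition for the CLT]\label{T2}
Suppose that $\bZ_0$ is non-trivial, \eqref{sync} holds and $\bpi\in\cH$. Then
$\Sigma_n$ is invertible for large $n$, and the following hold.
\begin{itemize}
\item[(a)] The convergence
\begin{equation}\label{clt}
\Sigma_n^{-1/2}(\bZ_n-Z_\infty\one)\longrightarrow
\cN\big(0,Z_\infty(1-Z_\infty)I\big)\quad\text{stably}
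\end{equation}
holds if and only if
\begin{equation}\label{negl}
\lim_n\,\sup_k\|\Sigma_n^{-1/2}Q_{n,k+1}R_k\|=0 .
\end{equation}
\item[(b)] For a regular array, \eqref{clt} holds if and only if $\dim\cH=1$.
\item[(c)] For a regular array and any value of $\dim\cH$, \eqref{clt} holds
after $Z_\infty\one$ is replaced by a suitable random trajectory $\bz_n$
(defined for large $n$) and $\Sigma_n$ by a suitable deterministic matrix. Both
are constructed in Subsection~\ref{ss:clt}.
\end{itemize}
\end{theo}

For the model of \cite{ACG}, the criterion is explicit.

\begin{cor}[Common sequence]\label{cor}
Let $r_{n,j}=r_n$, with $\sum_nr_n=\infty$, $\sum_nr_n^2<\infty$ and
$r_{n+1}/r_n\to1$. For every irreducible $W$ and non-trivial $\bZ_0$,
\eqref{clt} holds if and only if
\begin{equation}\label{series}
\sum_nr_n^2\exp\Big(2(1-\operatorname{Re}\lambda^*)\sum_{k\le n}r_k\Big)=\infty .
\end{equation}
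\end{cor}

\begin{rem}\label{rem:crit}
Condition \eqref{series} holds in all three cases of
\cite[Theorems 3.2 and 3.3]{ACG}. At the critical value
$2c(1-\operatorname{Re}\lambda^*)=1$ it is sensitive to lower-order terms. If
$r_n=c/n+b/(n\ln n)$ for large $n$, the series behaves as
$\sum_nn^{-1}(\ln n)^{b/c}$, so \eqref{clt} holds exactly when $b\ge-c$.
\end{rem}

Next we compute the rates when
\begin{equation}\label{power}
\lim_nn^{\gamma_j}r_{n,j}=c_j>0,\qquad 0<\gamma_j\le1 .
\end{equation}
Put $\gamma=\max_j\gamma_j$, $C=\diag(c_j)$ and $D_n=\diag(n^{-\gamma_j})$.
Group the vertices with equal exponents into levels $S_1,\dots,S_q$, in order
of increasing exponent, and write $S=S_q$ for the slowest level. Matrices are
partitioned accordingly. In a formula concerning level $l$, the index $F$
stands for $S_1\cup\dots\cup S_{l-1}$. Set
\begin{gather*}
\kappa=\Big(\sum_{j\in S}\nu_j/c_j\Big)^{-1},\qquad
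J_l=\big[-L_{lF}L_{FF}^{-1},\ I,\ 0\big]\in\mathbb R^{S_l\times V},\\
B_l=C_{ll}\big(L_{ll}-L_{lF}L_{FF}^{-1}L_{Fl}\big),\qquad
\Gamma_l=C_{ll}J_l-\ind_{\{l=q\}}\,\kappa\one\bnu^\top .
\end{gather*}
Let $\delta_l=1$ if level $l$ has exponent $1$, and $\delta_l=0$ otherwise.
Let $a^*$ be the least real part of a non-zero eigenvalue of $B_q$, with
$a^*=\infty$ if $S$ is a single vertex.

\begin{theo}[Rates of convergence and of synchronization]\label{T3}
Assume \eqref{power} and let $\bZ_0$ be non-trivial. Then \eqref{sync} holds,
whether or not $G$ is circular. Moreover:
\begin{itemize}
\item[(a)] If $\gamma\le1/2$, then $Z_\infty\in\{0,1\}$ almost surely.
\item[(b)] If $1/2<\gamma<1$, or if $\gamma=1$ and $a^*>1/2$, then \eqref{clt}
holds and, stably,
\[
\begin{pmatrix}n^{\gamma-1/2}(\widetilde Z_n-Z_\infty)\\
D_n^{-1/2}(\bZ_n-\widetilde Z_n\one)\end{pmatrix}
\longrightarrow\cN\Big(0,\,Z_\infty(1-Z_\infty)
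\diag\big(\widetilde\sigma^2,\Lambda_1,\dots,\Lambda_q\big)\Big),
\]
where
\[
\widetilde\sigma^2=\frac{\kappa^2\|\bnu\|^2}{2\gamma-1},\qquad
\Lambda_l=\int_0^\infty e^{\delta_lt}\,e^{-tB_l}\Gamma_l\Gamma_l^\top
e^{-tB_l^\top}dt .
\]
The matrices $\Lambda_l$ with $l<q$ are positive definite, and the kernel of
$\Lambda_q$ is spanned by $(\nu_j/c_j)_{j\in S}$.
\item[(c)] If $\gamma=1$ and $a^*<1/2$, then $\dim\cH\ge2$ and \eqref{clt}
fails.
\end{itemize}
\end{theo}

\begin{rem}
In case (b), on $\{0<Z_\infty<1\}$, the exact order in distribution of
$Z_{n,j}-Z_\infty$ is $n^{-\min(\gamma_j/2,\,\gamma-1/2)}$, and that of
$Z_{n,i}-Z_{n,j}$, $i\ne j$, is $n^{-\min(\gamma_i,\gamma_j)/2}$. Only the
largest exponent needs to exceed $1/2$. For a common sequence we have
$\kappa=c$, $B_1=cL$ and $\Gamma_1=c(I-\one\bnu^\top)$, which gives the
covariances in parts (a) and (b) of \cite[Theorems 3.2 and 3.3]{ACG}. By
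Remark~\ref{rem:crit}, \eqref{power} alone does not decide the case
$\gamma=1$, $a^*=1/2$.
\end{rem}

The last two results show that the hypothesis $\bpi\in\cH$ and
Assumption~\ref{A3} exclude only situations in which a common limit must be
$0$ or $1$. For a common sequence, the first one is in \cite{ACG-pol}.

\begin{theo}\label{T4}
If $\bZ_0$ is non-trivial and \eqref{sync} holds, then $P(0<Z_\infty<1)>0$ if
and only if $\bpi\in\cH$.
\end{theo}

\begin{theo}\label{T5}
If Assumption~\ref{A2} holds and Assumption~\ref{A3} fails, then almost surely
$\bZ_n$ does not converge to any vector $z\one$ with $0<z<1$.
\end{theo}

\begin{rem}
Two questions are not settled here. On circular graphs,
Theorem~\ref{T1}(c) is only a sufficient condition on the array. When
Assumption~\ref{A3} fails, synchronization at $0$ or $1$ remains possible; for
a common sequence this is covered by \cite{ACG-complete}.
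\end{rem}

\section{Proofs}\label{s:proofs}

\subsection{Preliminary estimates and basic idea}

The matrices $A_n$ need not commute, so the spectrum of $W$ does not control
their products. We measure time in \emph{rounds} instead. An interval $[m,m')$
is a round if $m'$ is the least integer such that
$\sum_{m\le k<m'}r_{k,j}\ge1$ for all $j$. For at least one vertex this sum is
less than $2$, although for the others it can be arbitrarily large. We show
that a round nevertheless has a bounded effect, and that on a non-circular
graph a bounded number of rounds contracts the oscillation.

\begin{lem}\label{rounds}
There are constants $K,\omega>0$, depending only on $W$, such that:
\begin{itemize}
\item[(a)] if $[m,m')$ is a round and $m\le n\le m'$, then
$\sum_{k=m}^{n-1}\Phi_{n,k+1}R_k\one\le K\one$;
\item[(b)] during a round, a trajectory in $[0,1]^N$ has $\ell^1$-length at
most $K$;
\item[(c)] if $[m,n)$ consists of $N$ consecutive rounds, and a non-negative
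trajectory satisfies $x_{k,o}\ge a$ for some vertex $o$ and all $m\le k\le n$,
then $\bx_n\ge\omega a\one$.
\end{itemize}
\end{lem}

\begin{proof}
For (a) and (b), let $o$ be a vertex whose sum over the round is less than
$2$. Let $\bh$ be the vector of mean hitting times of $o$ for the Markov chain
with transition matrix $W^\top$. Thus $h_o=0$ and $(L\bh)_j=1$ for $j\ne o$.
Since $\bnu^\top L=0$, we have $\one=L\bh+\be_o/\nu_o$, where $\be_o$ is the
coordinate vector. Also $\Phi_{n,k+1}R_kL=\Phi_{n,k+1}-\Phi_{n,k}$. Hence the
sum in (a) is at most $(I-\Phi_{n,m})\bh+(2/\nu_o)\one\le\bh+(2/\nu_o)\one$.

For (b), put $\bg_k=-L\bx_k\in[-1,1]^N$. Then $\bx_{k+1}-\bx_k=R_k\bg_k$ and
$\bg_{k+1}=(I-R_k)\bg_k+W^\top R_k\bg_k$. Taking absolute values entrywise
gives $|\bg_{k+1}|\le|\bg_k|-LR_k|\bg_k|$. So the vector
$\bv=\sum_{m\le k<m'}R_k|\bg_k|$ satisfies $L\bv\le\one$ and $v_o\le2$. The
vector $\bv-\bh$ is therefore subharmonic off $o$, and the maximum principle
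yields $\bv\le\bh+2\one$.

For (c), let $w$ be the least positive entry of $W$. If $(i,j)$ is an edge and
$x_{k,i}\ge a'$ from the start of some round until time $n$, then
$x_{k+1,j}\ge(1-r_{k,j})x_{k,j}+r_{k,j}wa'$ on this interval. Thus
$x_{k,j}\ge(1-e^{-1})wa'$ from the end of that round until time $n$. By
irreducibility we can take $\omega=(w/2)^N$.
\end{proof}

\begin{lem}\label{steer}
Let $\bZ_0$ be non-trivial and $\eps>0$. For all large $m$ and all
$\bsig\in\{0,1\}^N$,
\[
P\big(\bZ_m\in(0,1)^N,\ \|\bZ_m-\bsig\|_\infty<\eps\big)>0 .
\]
In particular, for large $m$, no proper subspace of $\mathbb R^N$ contains
$\bZ_m$ almost surely. If \eqref{sync} holds, then for each $k$ the limit
$\lim_n\Phi_{n,k}$ exists and has equal rows.
\end{lem}

\begin{proof}
Since $r_{n,j}<1$, each of the inequalities $Z_{n,j}>0$ and $Z_{n,j}<1$
persists once it holds. Start from $\bZ_0\notin\{\zero,\one\}$. With positive
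probability, for $N$ rounds every vertex plays $1$ whenever $p_{n,j}>0$, and
for $N$ further rounds it plays $0$ whenever $p_{n,j}<1$. The state is then in
$(0,1)^N$, and from there every finite sequence of actions has positive
probability. Playing $\bsig$ repeatedly proves the first claim. The second
follows by taking the coordinate vectors for $\bsig$.

Under \eqref{sync}, $\Phi_{n,m}\bZ_m=E[\bZ_n|\cF_m]$ converges almost surely
to a multiple of $\one$. The vectors $\bx$ for which $\Phi_{n,m}\bx$ does so
form a subspace, which must be $\mathbb R^N$ for large $m$. For $k<m$, use
$\Phi_{n,k}=\Phi_{n,m}\Phi_{m,k}$.
\end{proof}

\subsection{Contraction of the mean dynamics}

\begin{prop}\label{prop}
If $G$ is not circular, there is an integer $M$, depending only on $W$, with
the following property. Whenever $[m,n)$ consists of $M$ consecutive rounds
during which all the $r_{k,j}$ are at most $1/M$,
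\[
\osc(\Phi_{n,m}\bx)\le(1-1/M)\osc(\bx)\qquad\text{for all }\bx .
\]
\end{prop}

\begin{proof}
We suppose that the property fails for every $M$, and we construct $\theta$.

\emph{Step 1: a limit curve.} For each $M$ there are an array and a trajectory
in $[0,1]^N$ which runs through $M$ such rounds and ends with oscillation
greater than $1-1/M$. Along a trajectory the maximum cannot increase and the
minimum cannot decrease. So the former always exceeds $1-1/M$ and the latter is
always below $1/M$. Apply Lemma~\ref{rounds}(c) to $\bx_k$ and to $\one-\bx_k$.
It shows that, in any $N$ consecutive rounds, every coordinate comes within
$1/(\omega M)$ of both $0$ and $1$.

Join the successive points by segments, and let $\bx^M(t)$ be this polygon
parametrized by $\ell^1$-length. Its segments have length at most $N/M$, each
round has length at most $K$, and the total length tends to infinity with $M$.
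By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a
$1$-Lipschitz curve $\bx:[0,\infty)\to[0,1]^N$. This curve has three
properties:
\begin{itemize}
\item[(i)] $\max_jx_j(t)=1$ and $\min_jx_j(t)=0$ for all $t$;
\item[(ii)] every coordinate takes both values $0$ and $1$ on each closed
interval of length $t_*=(N+1)K$;
\item[(iii)] if $t>0$, $x_j(t)\in\{0,1\}$ and $x_j(s)\ne x_j(t)$ for all $s<t$
close to $t$, then $x_i(t)=x_j(t)$ for every edge $(i,j)$.
\end{itemize}
The first two follow from the preceding remarks. For (iii), suppose by symmetry
that $x_j(t)=1$, and fix $s<t$ close to $t$. For large $M$ we have
$x_j^M(t)>x_j^M(s)$, so $x_j^M$ increases along some segment meeting $[s,t]$.
At the initial point of that segment, $(W^\top\bx^M)_j>x^M_j$. In the limit we
obtain $u\in[s,t]$ with $(W^\top\bx(u))_j\ge x_j(u)$. Letting $s\uparrow t$
gives $(W^\top\bx(t))_j=1$, which is (iii).

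\emph{Step 2: the crossings interlace.} For $t\ge t_*$, let $\sigma_j(t)$ be
the last value in $\{0,1\}$ taken by $x_j$ on $[0,t]$. The function $\sigma_j$
is right-continuous. It has infinitely many jumps, at mutual distance at least
$1$. Let $n_j(t)$ be the number of its jumps in $(t_*,t]$.

Fix an edge $(i,j)$. By (iii), $\sigma_i=\sigma_j$ at each jump time of
$\sigma_j$. So, if $s<s'$ are consecutive jump times of $\sigma_j$, then
$\sigma_i$ jumps an odd number of times in $(s,s']$. Let $b_{i,j}(t)$ count
such intervals contained in $(t_*,t]$ in which $\sigma_i$ jumps at least three
times. Then
\[
n_i(t)\ge n_j(t)-1+2b_{i,j}(t).
\]
The same inequality along a directed path from $j$ to $i$ gives
$n_j(t)\ge n_i(t)-N$. Hence $b_{i,j}$ is bounded. Therefore, for all
sufficiently late consecutive jump times $s<s'$ of $\sigma_j$, the function
$\sigma_i$ jumps exactly once in $(s,s']$.

\emph{Step 3: the phases.} Fix a large $t$, and let $s_j\le t<t_j$ be the
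consecutive jump times of $\sigma_j$ around $t$. For an edge $(i,j)$, let $u$ be
the only jump of $\sigma_i$ in $(s_j,t_j]$, and recall that
$\sigma_i(s_j)=\sigma_j(t)$. If $\sigma_i(t)=\sigma_j(t)$, then $u>t$, so
$t_i=u\le t_j$. If $\sigma_i(t)\ne\sigma_j(t)$, then $u\le t$, so $t_i>t_j$.
Take a strictly increasing $\varphi:[0,\infty)\to[0,1/2)$ and put
\[
\theta_j=\varphi(t_j)+\sigma_j(t)/2 .
\]
Modulo $1$, the difference $\theta_j-\theta_i$ lies in $[0,1/2)$ in the first
case and in $(0,1/2)$ in the second. By (i), the vector $\bsig(t)$ is not
constant, so neither is $\theta$. Thus $G$ is circular.
\end{proof}

\subsection{Proof of Theorem \ref{T1} (Synchronization)}

\subsubsection*{Parts (a) and (c)}
In both cases there are $M$, $\rho<1$ and times $m_1<m_2<\dots$ such that
$[m_s,m_{s+1})$ consists of $M$ rounds and
\begin{equation}\label{contr}
\osc(\Phi_{m_{s+1},m_s}\bx)\le\rho\osc(\bx)\qquad\text{for all }\bx .
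\end{equation}
In case (a) this is Proposition~\ref{prop}. In case (c), in every late round
the numbers $r_{k,o}$ are at most $1/2$ and add up to at most $2c$. A trajectory
started from $\be_o$ thus keeps $x_{k,o}\ge e^{-4cN}$ for $N$ rounds. By
Lemma~\ref{rounds}(c), column $o$ of the product over these rounds is at least
$\omega e^{-4cN}\one$. This gives \eqref{contr} with $M=N$.

Define $\bet_0=\zero$ and
\begin{equation}\label{filter}
\bet_{n+1}=(I-R_n)\bet_n+R_n\dM_{n+1}.
\end{equation}
By Lemma~\ref{noise}, $\bet_n\to\zero$ almost surely. The process
$\bZ_n'=\bZ_n-\bet_n$ satisfies
\begin{equation}\label{denoised}
\bZ_{n+1}'=(I-R_n)\bZ'_n+R_nW^\top\bZ_n=A_n\bZ_n'+R_nW^\top\bet_n .
\end{equation}
So Lemma~\ref{rounds}(a) gives, for $m_s\le n\le m_{s+1}$,
\[
\|\bZ'_n-\Phi_{n,m_s}\bZ'_{m_s}\|_\infty\le
MK\sup_{k\ge m_s}\|\bet_k\|_\infty .
\]
With \eqref{contr}, this shows that $\osc(\bZ'_n)\to0$, first along $(m_s)$ and
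then along all $n$. Hence $\osc(\bZ_n)\to0$ almost surely.

By \eqref{contr} and the monotonicity of the maximum and the minimum along
trajectories, $\Phi_{n,k}\to\one\bpi_k^\top$ for some probability vectors
$\bpi_k$. They form an adjoint sequence, so $\bpi_n^\top\bZ_n$ is a bounded
martingale. It differs from each $Z_{n,j}$ by at most $\osc(\bZ_n)$, and
\eqref{sync} follows.

\subsubsection*{Part (b)}
\emph{Step 1: a rotating wave.} Put $\sigma_j(t)=1$ if $t-\theta_j\in[0,1/2)$
modulo $1$, and $\sigma_j(t)=0$ otherwise. By circularity, at each jump time of
$\sigma_j$ we have $\sigma_i=\sigma_j$ for every edge $(i,j)$. Let
$\bsig^0,\bsig^1,\dots$ be the successive values of $\bsig(t)$ for $t\ge0$, and
let $V_s$ be the set of vertices at which $\bsig^s$ and $\bsig^{s-1}$ differ.
Then $L\bsig^s$ vanishes on $V_s$, and each vertex lies in infinitely many
$V_s$. Moreover $V_s\ne V$. Otherwise all the differences of phases would lie
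in $\{0,1/2\}$, they would vanish along edges, and $\theta$ would be constant.

Let $I_s$ be the diagonal projection on the coordinates in $V_s$, and let
$H_s=\lim_{\tau\to\infty}e^{-\tau I_sL}$. This is the stochastic matrix of the
hitting distributions of $V\setminus V_s$. Thus $H_s\bx$ is the unique vector
which agrees with $\bx$ off $V_s$ and is harmonic on $V_s$. In particular,
\[
H_s\bsig^{s-1}=\bsig^s .
\]
Since $H_s$ fixes constant vectors and $\bsig^s\ne\bsig^{s-1}$, none of the
vectors $\bsig^s$ is constant.

\emph{Step 2: the array.} Choose $\tau_s\ge1$ with
$\|e^{-\tau_sI_sL}-H_s\|_\infty\le2^{-s}$. Then choose the integers $\ell_s$,
one after another, so large that $\eps_s=\tau_s/\ell_s$ is decreasing,
$\eps_1<1/2$, and
\[
\|(I-\eps_sI_sL)^{\ell_s}-H_s\|_\infty\le2^{1-s},\qquad
\ell_s\eps_s^2\le4^{-s},\qquad\ell_s\eps_{s+1}\le2^{-s}.
\]
Put $n_s=\ell_1+\dots+\ell_s$. For $n_{s-1}\le n<n_s$, let $r'_{n,j}=\eps_s$ if
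$j\in V_s$, and $r'_{n,j}=\eps_{s+1}$ otherwise. These sequences are
non-increasing and not summable. To make them regular, set
\[
r_{0,j}=r'_{0,j},\qquad
r_{n+1,j}=\max\big\{r'_{n+1,j},\ r_{n,j}(1-\sqrt{r_{n,j}})\big\}.
\]
Then $r_{n,j}\ge r'_{n,j}$ and $1-\sqrt{r_{n,j}}\le r_{n+1,j}/r_{n,j}\le1$.
Whenever $r_{n+1,j}>r'_{n+1,j}$, we have
\[
r_{n+1,j}\le r_{n,j}=\frac{r_{n,j}-r_{n+1,j}}{\sqrt{r_{n,j}}}
\le2\big(\sqrt{r_{n,j}}-\sqrt{r_{n+1,j}}\big).
\]
So $\sum_n(r_{n,j}-r'_{n,j})<\infty$, and the numbers
$\beta_s=\sum_{n_{s-1}\le n<n_s}\|R_n-\eps_sI_s\|$ are summable. By the triangle
inequality,
\begin{equation}\label{stage}
\|\Phi_{n_s,n_{s-1}}-H_s\|_\infty\le2(2^{-s}+\beta_s),\qquad
\sum_{n_{s-1}\le n<n_s}\|R_n\|^2\le(2^{-s}+\beta_s)^2 .
\end{equation}
In particular, the array is square-summable, admissible and regular.

\emph{Step 3: the process follows the wave.} Let
$d_s=\|\bZ_{n_s}-H_s\bZ_{n_{s-1}}\|_\infty$. By \eqref{dyn}, \eqref{stage} and
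the orthogonality of martingale increments,
$E[d_s|\cF_{n_{s-1}}]\le(N+2)(2^{-s}+\beta_s)$. Furthermore,
\[
\|\bZ_{n_s}-\bsig^s\|_\infty\le\|\bZ_{n_{s-1}}-\bsig^{s-1}\|_\infty+d_s .
\]
Take $s_0$ large. By Lemma~\ref{steer}, the event
$\|\bZ_{n_{s_0}}-\bsig^{s_0}\|_\infty<1/8$ has positive probability. Given this
event, Markov's inequality gives $\sum_{s>s_0}d_s\le1/8$ with probability at
least $1/2$. Then $\|\bZ_{n_s}-\bsig^s\|_\infty\le1/4$ for all $s\ge s_0$. So
$\osc(\bZ_{n_s})\ge1/2$ for these $s$, and every coordinate is infinitely often
at most $1/4$ and infinitely often at least $3/4$. \qed

\subsection{Proofs of Theorem \ref{T4} and Theorem \ref{T5} (Results on the
limit)}

From now on, $\zeta=Z_\infty(1-Z_\infty)$.

\begin{proof}[Proof of Theorem \ref{T4}]
The bounded martingale $\widetilde Z_n$ has increments
$(R_n\bpi_{n+1})^\top\dM_{n+1}$. Hence
\[
\sum_n\sum_j(r_{n,j}\pi_{n+1,j})^2E[p_{n,j}(1-p_{n,j})]<\infty .
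\]
The expectations tend to $E[\zeta]$, so $E[\zeta]>0$ implies $\bpi\in\cH$.

Conversely, let $\Xi_n=E[\bZ_n(\one-\bZ_n)^\top]$. By \eqref{dyn},
$\Xi_{n+1}=\mathcal T_n\Xi_n$, where
\[
\mathcal T_n\Xi=A_n\Xi A_n^\top-R_n^2\diag(W^\top\Xi W)
\]
and $\diag$ keeps only the diagonal of a matrix. Since $A_n\ge R_nW^\top$
entrywise, the linear map $\mathcal T_n$ preserves the entrywise order. Suppose
that $\bpi\in\cH$. By Lemma~\ref{steer}, we can fix $m$ such that
$\sum_{n\ge m}\|R_n\bpi_{n+1}\|^2\le1/2$ and all the entries of $\Xi_m$ are at
least some $b>0$. Put $\Xi'_m=\one\one^\top$ and
$\Xi'_{n+1}=\mathcal T_n\Xi'_n$. The entries of $\Xi_n'$ stay in $[0,1]$, so
\[
\bpi_{n+1}^\top\Xi'_{n+1}\bpi_{n+1}\ge\bpi_n^\top\Xi'_n\bpi_n
-\|R_n\bpi_{n+1}\|^2 .
\]
As $\Xi_n\ge b\,\Xi_n'$ entrywise, we get
$E[\zeta]=\lim_n\bpi_n^\top\Xi_n\bpi_n\ge b/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
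Let Assumption~\ref{A3} fail at the vertex $j$, and fix $b\in(0,1/2)$. Let $H$
be the event that $\bZ_n\to z\one$ for some $z\in(b,1-b)$, and suppose that
$P(H)>0$. On $H$ we eventually have $|Z_{n+1,j}-Z_{n,j}|\ge br_{n,j}$. Hence
$r_{n,j}\to0$.

We may assume that $X_{n+1,i}=\ind\{\xi_{n+1,i}\le p_{n,i}\}$ with independent
uniform variables $\xi_{n,i}$. Let $p_n'$ be the point of $[b,1-b]$ closest to
$p_{n,j}$, and put
\[
T_m=\sum_{n\in\cI_{m,j}}r_{n,j}\big(\ind\{\xi_{n+1,j}\le p_n'\}-p_n'\big).
\]
On $H$, the summand eventually equals
$Z_{n+1,j}-Z_{n,j}-r_{n,j}(p_{n,j}-Z_{n,j})$. Since the $r_{n,j}$ add up to less
than $2$ on a block, $T_m\to0$ on $H$.

By Lemma~\ref{noise}(a), there is $\eps>0$ with
$\sum_mb^{k_{m,j}(\eps)}=\infty$. When $k_{m,j}(\eps)$ is finite, fix a subset
of $\cI_{m,j}$ which realizes it. Independently of the past of the block, with
probability $b^{k_{m,j}(\eps)}$ we have $\xi_{n+1,j}\le b$ for all $n$ in this
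subset. Given this event, the subset contributes at least $b\eps$ to $T_m$. The
other summands are still martingale differences, of total variance at most
$2\max_{n\in\cI_{m,j}}r_{n,j}\to0$. So, for large $m$, the probability that
$T_m\ge b\eps/2$, given the past of the block, is at least
$b^{k_{m,j}(\eps)}/2$. By the conditional Borel--Cantelli lemma,
$T_m\ge b\eps/2$ infinitely often, almost surely. This contradicts $P(H)>0$.
\end{proof}

\subsection{Proofs of Theorem \ref{T2} and Corollary \ref{cor} (CLTs)}
\label{ss:clt}

\begin{lem}\label{forms}
Assume \eqref{sync} and $P(\zeta>0)>0$. Let $b_{n,k,j}$ be real numbers with
$\sum_{k,j}b_{n,k,j}^2=1$ and $\lim_nb_{n,k,j}=0$ for all $k,j$. Then
$T_n=\sum_{k,j}b_{n,k,j}\Delta M_{k+1,j}$ converges stably to $\cN(0,\zeta)$ if
and only if $\sup_{k,j}|b_{n,k,j}|\to0$.
\end{lem}

\begin{proof}
Let $\psi(z,u)=\ln(1-z+ze^u)-zu\in[0,u^2/8]$. Uniformly in $z\in[0,1]$ and for
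bounded $u$, we have $\psi=z(1-z)u^2/2+O(|u|^3)$, $\partial_z\psi=O(u^2)$ and
$\partial_u\psi=O(|u|)$. Fix $t\in\mathbb R$ and put
\[
\Psi_n(z,t)=\sum_{k,j}\psi(z,tb_{n,k,j}),\qquad
\Psi_n^*=\sum_{k,j}\psi(p_{k,j},tb_{n,k,j}).
\]
Both sums lie in $[0,t^2/8]$. Since $p_{k,j}\to Z_\infty$, we have
$\Psi_n^*-\Psi_n(Z_\infty,t)\to0$ almost surely.

By conditional independence, $\mathcal E_n=\exp(tT_n-\Psi_n^*)$ is the terminal
value of an exponential martingale, whose second moments are at most
$e^{t^2/2}$. For fixed $m$, $E[\mathcal E_n|\cF_m]\to1$ uniformly, because it
involves only the coefficients with $k<m$. Hence $\mathcal E_n\to1$ weakly in
$L^2$. It follows that, along any subsequence on which $\Psi_n$ converges
locally uniformly to some $\Psi$,
\begin{equation}\label{mgf}
E[\ind_He^{tT_n}]\longrightarrow E[\ind_He^{\Psi(Z_\infty,t)}]
\qquad\text{for every event }H .
\end{equation}
If $\sup_{k,j}|b_{n,k,j}|\to0$, then $\Psi_n(z,t)\to z(1-z)t^2/2$, and
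\eqref{mgf} gives the stable convergence.

Conversely, assume stable convergence, and suppose that $b_{n,k_n,j_n}\to b\ne0$
along a subsequence. The functions $\Psi_n$ are locally equi-Lipschitz, so we
may assume that they converge to some $\Psi$. By \eqref{mgf} and uniform
integrability, almost surely $\Psi(Z_\infty,t)=\zeta t^2/2$ for all $t$. Thus
$\Psi_n(z,t)\to z(1-z)t^2/2$ for some $z\in(0,1)$ and all $t$. Now
$\Psi_n(z,\cdot)$ is the cumulant generating function of
$\sum_{k,j}b_{n,k,j}(\xi_{k,j}-z)$, where the $\xi_{k,j}$ are independent
Bernoulli variables with parameter $z$. So these sums converge to a normal law.
Separating the term $(k_n,j_n)$ from the others, whose sums form a tight
sequence, we see that this normal law has a two-point convolution factor. This
contradicts Cram\'er's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem~\ref{T4}, $P(\zeta>0)>0$.

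\emph{Step 1: a linear representation.} Fix $m_0$ such that $r_{k,j}<1/2$ for
$k\ge m_0$. For these $k$ the matrix $A_k$ is invertible, so an adjoint sequence
is determined by its value at any time $k\ge m_0$. Let the columns of $(Y_k)_k$
be a basis of a subspace of $\cH$. Choose a matrix $U_{m_0}$ with
$Y_{m_0}^\top U_{m_0}=I$ and put $U_n=\Phi_{n,m_0}U_{m_0}$, so that
$Y_n^\top U_n=I$ for $n\ge m_0$. The martingale $Y_n^\top\bZ_n$ is bounded in
$L^2$; call its limit $\bxi$. Set
\[
\bz_n=U_n\bxi,\qquad Q_{n,k}=\ind_{\{k\le n\}}\Phi_{n,k}-U_nY_k^\top,
\]
and define $\Sigma_n$ by the second formula in \eqref{Sigma}. For (a) and (b) we
take $Y_k=\bpi_k$ and $U_n=\one$, which gives $\bz_n=Z_\infty\one$ and the
matrices \eqref{Sigma}. For (c) we take a basis of the whole of $\cH$.

Given $\ba\in\mathbb R^N$ and $n\ge m_0$, put $\by_k=Q_{n,k}^\top\ba$ and
$\bff_k=R_k\by_{k+1}$. Then $\ba^\top\Sigma_n\ba=\sum_k\|\bff_k\|^2$. From
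\eqref{dyn} and the definitions,
\begin{gather}
\ba^\top(\bZ_n-\bz_n)=\by_m^\top\bZ_m+\sum_{k\ge m}\bff_k^\top\dM_{k+1}
\qquad(m\le n),\label{rep}\\
\by_k=\by_{k+1}-L^\top\bff_k\quad(k\ne n),\qquad
U_k^\top\by_k=0\quad(m_0\le k\le n).\label{adj}
\end{gather}
If $[m,m')$ is a round not containing $n$, then
\begin{equation}\label{obs}
\|\by_m\|\le K_m\max_{m\le k<m'}\|\bff_k\|,
\end{equation}
with $K_m$ independent of $\ba$ and $n$. Indeed, for each $j$ there is $k$ in
the round with $r_{k,j}>0$, and
$y_{m,j}=f_{k,j}/r_{k,j}-\sum_{i=m}^k(L^\top\bff_i)_j$.

Suppose that $\ba^\top\Sigma_n\ba=0$, so that all the $\bff_k$ vanish. By
\eqref{obs}, $\by_{n+1}=\zero$, whence $U_n^\top\ba=0$. Then
$\ba=\by_n=\by_0$, which vanishes by \eqref{obs} if $n$ lies beyond the first
round. Thus $\Sigma_n$ is eventually invertible.

In what follows we take $\ba=\Sigma_n^{-1/2}\bu_n$ with unit vectors $\bu_n$. We
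write $\by_k^n$ and $\bff_k^n$ for the resulting vectors, and $T_n$ for the
variable \eqref{rep}. Then $\sum_k\|\bff_k^n\|^2=1$, and each sequence
$(\by^n_m)_n$ is bounded by \eqref{obs}. Condition \eqref{negl} says that
$\sup_k\|\bff_k^n\|\to0$ for every choice of $(\bu_n)$.

\emph{Step 2: proof of (a).} If \eqref{negl} holds, then $\by_0^n\to\zero$ by
\eqref{obs}. Lemma~\ref{forms} and the Cram\'er--Wold device give \eqref{clt}.
This implication is valid for either choice of $Y_k$.

Conversely, \eqref{clt} implies that $T_n\to\cN(0,\zeta)$ stably, as one sees
along subsequences on which $\bu_n$ converges. Since $(T_n)$ is bounded in
$L^2$, for every $H\in\cF_m$ we get
\[
E[\ind_H(\by_m^n)^\top\bZ_m]=E[\ind_HT_n]\longrightarrow0 .
\]
So every limit point of $(\by_m^n)_n$ is almost surely orthogonal to $\bZ_m$. By
Lemma~\ref{steer}, $\by_m^n\to\zero$ for all large $m$, and then for all $m$ by
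\eqref{adj}. Thus $\bff_k^n\to\zero$ for each $k$, and Lemma~\ref{forms} gives
$\sup_k\|\bff_k^n\|\to0$.

\emph{Step 3: proof of (b) and (c).} Suppose that the array is regular and that
the columns of $(Y_k)$ span $\cH$. We verify \eqref{negl}. Any pointwise
subsequential limit $\by$ of $(\by^n)$ is an adjoint sequence, and it belongs to
$\cH$ by Fatou's lemma. So $\by_k=Y_k\bv$ for some $\bv$, and
$\bv=U_{m_0}^\top\by_{m_0}=0$ by \eqref{adj}. Hence $\bff_k^n\to\zero$ for each
fixed $k$.

For large $k\ne n$, \eqref{adj} gives
\[
\bff_{k-1}^n=\big(R_{k-1}R_k^{-1}-R_{k-1}L^\top\big)\bff_k^n ,
\]
and the matrix in parentheses tends to $I$ as $k\to\infty$. Given $\ell$, there
is therefore $k_0$, independent of $n$, such that for $k\ge k_0$ we have
$\|\bff_{k'}^n\|\ge\|\bff_k^n\|/2$ for $\ell$ indices $k'$. These are the $\ell$
indices before $k$ if $k<n$, and the $\ell$ indices after $k$ if $k\ge n$.
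Consequently $\sup_{k\ge k_0}\|\bff_k^n\|^2\le4/\ell$. This proves \eqref{negl},
and with it (c) and the ``if'' part of (b).

Finally, if $\dim\cH\ge2$, there is a non-zero $\by\in\cH$ with
$\one^\top\by_k=0$. For the matrices \eqref{Sigma} we have
$Q_{n,k}^\top\by_n=\ind_{\{k\le n\}}\by_k$. Hence, for $n>k$,
\[
\|\Sigma_n^{-1/2}Q_{n,k+1}R_k\|^2\ge
\|R_k\by_{k+1}\|^2\Big/\sum_i\|R_i\by_{i+1}\|^2 .
\]
By \eqref{obs}, some $R_k\by_{k+1}$ is non-zero. So \eqref{negl} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem~\ref{T1}(c) applies, and $\bpi_n=\bnu$ defines an element of $\cH$. Let
$\cH_0$ consist of the elements of the complexification of $\cH$ with
$\one^\top\by_k=0$. The matrix $W$ commutes with every $A_k^\top$ and $R_k$, so
it acts on $\cH_0$. Hence $\dim\cH\ge2$ if and only if $\cH_0$ contains a
non-zero sequence with $W\by_k=\lambda\by_k$ for some $\lambda\ne1$. For every
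eigenvalue $\lambda\ne1$, the adjoint sequences of this form satisfy
$\one^\top\by_k=0$ and $\by_k=(1-(1-\lambda)r_k)\by_{k+1}$. As
$\sum_kr_k^2<\infty$, the norm $\|\by_{n+1}\|$ is then of exact order
$\exp((1-\operatorname{Re}\lambda)\sum_{k\le n}r_k)$. So $\dim\cH\ge2$ exactly
when the series \eqref{series} converges.
\end{proof}

\subsection{Proof of Theorem \ref{T3} (Rates)}

The array is admissible and regular, and Theorem~\ref{T1}(c) applies with any
$o\in S$. We use the pivots defined in Subsection~\ref{ss:scales}. The vectors
$\one_S$ and $\bnu_S$ are obtained from $\one$ and $\bnu$ by setting the entries
outside $S$ to zero. We identify them with their restrictions to $S$.

Observe the Markov chain with matrix $W^\top$ at its visits to $S_l$, and kill
it when it enters a slower level. If $P_l$ is the resulting transition matrix,
then $B_l=C_{ll}(I-P_l)$. So $-B_l$ generates a continuous-time chain, which is
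almost surely killed if $l<q$, and is irreducible and conservative if $l=q$.
Thus $B_l$ is positive stable for $l<q$, while $B_q$ has the simple eigenvalue
$0$, with $B_q\one=\zero$, and its other eigenvalues have positive real parts.

Let $\bar\bpi=\kappa C^{-1}\bnu_S$, which is a probability vector. From
$\bnu^\top L=0$ we get $\bnu_S^\top J_q=\bnu^\top$, and therefore
\begin{equation}\label{null}
\bar\bpi^\top B_q=0,\qquad\Gamma_q=(I-\one\bar\bpi^\top)C_{qq}J_q .
\end{equation}
We also use an elementary fact: if $B\bu=\zero$, the spectrum of
$B+\bu\bv^\top$ is that of $B$ with one zero replaced by $\bv^\top\bu$.

\emph{Step 1: asymptotics of $\bpi_n$.} Let $\by$ be an adjoint sequence with
$\one^\top\by_n=1$, and put $\bu_n=n^\gamma CD_n\by_n$ and $\bb=C^{-1}\one_S$.
For every $j$ we have $(n/(n+1))^{\gamma-\gamma_j}=1+o(n^{-\gamma_j})$. Hence
\[
\bu_n=\bu_{n+1}-D_n\big(CL^\top+o(1)\big)\bu_{n+1},\qquad
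(\bb+o(1))^\top\bu_{n+1}=1,
\]
where the terms $o(1)$ do not depend on $\by$. Since $L^\top\bnu=\zero$ and
$\kappa\bb^\top\bnu=1$, the vectors $\bx_n=\bu_n-\kappa\bnu$ satisfy
\[
\bx_n=\bx_{n+1}-D_n\big((CL^\top+\bnu_S\bb^\top)\bx_{n+1}+\bg_n\big),\qquad
\|\bg_n\|\le o(1)(1+\|\bx_{n+1}\|).
\]
The pivots of $CL^\top+\bnu_S\bb^\top$ are $C_{ll}B_l^\top C_{ll}^{-1}$, with
$\bnu_S\bb^\top$ added to the last one. By \eqref{null} and the fact above, they
are positive stable. Lemma~\ref{ball} then provides a norm such that, for each
$\eps>0$ and all $n\ge n_0(\eps)$, the bound $|\bx_{n+1}|\le\eps$ implies
$|\bx_n|\le\eps$.

Apply this to the adjoint sequence whose value at a large time $n'$ is the
probability vector proportional to $(CD_{n'})^{-1}\bnu$. As $n'\to\infty$, we
have $\bx_{n'}\to\zero$ and $\by_n=\Phi_{n',n}^\top\by_{n'}\to\bpi_n$. So
$|n^\gamma CD_n\bpi_n-\kappa\bnu|\le\eps$ for $n\ge n_0(\eps)$. Thus
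\begin{equation}\label{pi}
n^\gamma R_n\bpi_{n+1}\to\kappa\bnu,\qquad\bpi_n\to\bar\bpi .
\end{equation}
In particular, $\bpi\in\cH$ if and only if $\gamma>1/2$. Theorem~\ref{T4} gives
(a).

\emph{Step 2: proof of (b).} Separating the terms $k<n$ and $k\ge n$ in
\eqref{Sigma}, we get
\begin{equation}\label{split}
\Sigma_n=\widehat\Sigma_n+s_n^2\one\one^\top,\qquad
\widehat\Sigma_n\bpi_n=\zero,\qquad s_n^2=\sum_{k\ge n}\|R_k\bpi_{k+1}\|^2 .
\end{equation}
By \eqref{pi}, $n^{2\gamma-1}s_n^2\to\widetilde\sigma^2$. Put
$B=CL+\one_S\bar\bpi^\top$ and $\Gamma=C-\kappa\one_S\bnu^\top$. Again by
\eqref{pi},
\[
\widehat A_n:=A_n-n^{-\gamma}\one\bpi_n^\top=I-D_n(B+o(1)),\qquad
Q_{n+1,n+1}R_n=D_n(\Gamma+o(1)).
\]
Since $Q_{n+1,k}=A_nQ_{n,k}=\widehat A_nQ_{n,k}$ for $k\le n$, it follows that
\[
\widehat\Sigma_{n+1}=\widehat A_n\widehat\Sigma_n\widehat A_n^\top
+D_n\big(\Gamma\Gamma^\top+o(1)\big)D_n .
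\]
The pivots of $B$ are $\Delta_l=B_l$ for $l<q$ and
$\Delta_q=B_q+\one\bar\bpi^\top$. In the latter, the eigenvalue $0$ of $B_q$ has
become $1$. So all the matrices $\Delta_l-\delta_lI/2$ are positive stable. The
$l$-th block row of the elimination matrix $J$ of $B$ is $C_{ll}J_lC^{-1}$, so
that of $J\Gamma$ is $\Gamma_l$. Also
$e^{-t\Delta_q}\Gamma_q=e^{-tB_q}\Gamma_q$ by \eqref{null}. Thus the integrals
$\Lambda_l$ solve \eqref{lyap} with $\alpha=0$ and $\Omega=\Gamma\Gamma^\top$.
Lemma~\ref{cov}(b) gives
\begin{equation}\label{hat}
D_n^{-1/2}\widehat\Sigma_nD_n^{-1/2}\to\diag(\Lambda_1,\dots,\Lambda_q).
\end{equation}
The assertions on the kernels follow from \eqref{null}, because each $J_l$ has
full row rank.

To see that $\dim\cH=1$, take $\by\in\cH$ with $\one^\top\by_n=0$. Then
$\by_n=\widehat A_n^\top\by_{n+1}$. With $K_n^*$ as in Lemma~\ref{cov}(b), the
sequence $\by_n^\top K_n^*\by_n$ is eventually non-decreasing by \eqref{Krec}.
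It is also $O(\by_n^\top D_n\by_n)=O(n\|R_{n-1}\by_n\|^2)$, and the last
quantity has lower limit zero. As $K_n^*$ is eventually positive definite,
$\by=0$. So \eqref{clt} holds by Theorem~\ref{T2}(b).

The vector in (b) equals $O_n(\bZ_n-Z_\infty\one)$, where $O_n$ has the block
rows $n^{\gamma-1/2}\bpi_n^\top$ and $D_n^{-1/2}(I-\one\bpi_n^\top)$. By
\eqref{split} and \eqref{hat}, $O_n\Sigma_nO_n^\top$ converges to
$\diag(\widetilde\sigma^2,\Lambda_1,\dots,\Lambda_q)$. The claim follows from
\eqref{clt}, by passing to subsequences on which $O_n\Sigma_n^{1/2}$ converges.

\emph{Step 3: proof of (c).} Choose $\alpha>0$ such that $1-\alpha>2a^*$ and
$1-\alpha$ is not a sum of two eigenvalues of $B_q$. With $B=CL$ and $\Omega=I$,
the equations \eqref{lyap} have unique solutions, which are symmetric. The
matrix $B_q-(1-\alpha)I/2$ has at least two eigenvalues with negative real part.
By the inertia theorem, the solution for $l=q$ has at least two negative
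eigenvalues. Lemma~\ref{cov}(a), with $\widehat A_n=A_n$, thus gives matrices
$K_n$ which, for large $n$, are negative definite on some plane. By
\eqref{Krec}, there is $m\ge m_0$ such that every adjoint sequence satisfies
\[
\by_{k+1}^\top K_{k+1}\by_{k+1}-\by_k^\top K_k\by_k\ge
\tfrac12\|D_k\by_{k+1}\|^2\qquad(k\ge m).
\]
So, for each large $n$, there is a plane of vectors $\by_m$ on which
$\sum_{k=m}^{n-1}\|D_k\by_{k+1}\|^2\le2\|K_m\|\,\|\by_m\|^2$. A subsequential
limit of these planes yields a two-dimensional subspace of $\cH$. \qed

\section{Examples of Networks}\label{s:ex}

\subsection{Reciprocal interaction}
If $(i,j)$ and $(j,i)$ are both edges, then $\theta_i=\theta_j$. Moreover,
$\theta$ cannot take exactly two values, because there would be edges in both
directions between the two classes. So $G$ is not circular if its reciprocated
edges split $V$ into at most two connected components. This covers all
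undirected graphs, with arbitrary weights in the two directions, and in
particular the ``mean-field'' and ``special vertex'' examples of \cite{ACG}.

\subsection{A vertex which influences everyone}
Suppose that $(o,j)$ is an edge for all $j\ne o$. The phases then have
representatives in $[\theta_o,\theta_o+1/2)$. These cannot decrease along an
edge, so they coincide by irreducibility. Hence $G$ is not circular.

\subsection{Cycles}
A graph of period $p\ge3$ is circular: give the phase $h/p$ to the $h$-th cyclic
class. Loops do not affect circularity, so a directed cycle of length at least
three with self-influence is both aperiodic and circular. An undirected
bipartite graph, instead, is periodic and not circular. Circularity is thus
different from the periodicity which appears in \cite{ACG-complete}.

For a last example, let each $j\in\mathbb Z_N$ influence $j+1,\dots,j+k$, where
$1\le k<N$. If $k<N/2$, then $\theta_j=j/N$ shows that $G$ is circular. If
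$k>N/2$, the reciprocated edges connect $V$. If $k=N/2$, antipodal vertices have
equal phases, and any two antipodal pairs are joined in both directions. So
synchronization holds for all admissible arrays exactly when $k\ge N/2$.

\section{Statistical Inference}

Suppose that \eqref{clt} holds. The decomposition \eqref{split} is valid for any
array with $\bpi\in\cH$, and it gives $\Sigma_n\bpi_n=s_n^2\one$. Hence
$\Sigma_n^{-1/2}(I-\one\bpi_n^\top)\Sigma_n^{1/2}$ is an orthogonal projection
of rank $N-1$. Conditionally on $\{0<Z_\infty<1\}$, we obtain
\[
\frac{\widetilde Z_n-Z_\infty}{s_n\sqrt{\widetilde Z_n(1-\widetilde Z_n)}}
\stackrel{d}{\longrightarrow}\cN(0,1),\qquad
\frac{\|\Sigma_n^{-1/2}(\bZ_n-\widetilde Z_n\one)\|^2}
{\widetilde Z_n(1-\widetilde Z_n)}\stackrel{d}{\longrightarrow}\chi^2_{N-1}.
\]
These extend the confidence interval for $Z_\infty$ and the test of $W=W_0$ in
\cite[Section 6]{ACG}. One statistic serves in all the regimes, and it keeps
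$N-1$ degrees of freedom in the critical one.

\section{Variants}\label{s:var}

\subsection{A reducible matrix}
Drop Assumption~\ref{A1}, and call a strongly connected component \emph{leading}
if no edge enters it from outside. Then \eqref{sync} holds for all admissible
arrays and all $\bZ_0$ if and only if there is exactly one leading component and
it is not circular.

Indeed, leading components evolve autonomously. Two of them can start at $\zero$
and $\one$, and a circular one is covered by Theorem~\ref{T1}(b). Conversely, a
unique non-circular leading component has a common limit $Z_\infty$, by
Theorem~\ref{T1}(a) or, for a single vertex, by martingale convergence. The first
equality in \eqref{denoised} shows that $\bu=\limsup_n\bZ_n$ satisfies
$\bu\le W^\top\bu$. The maximum principle gives $\bu\le Z_\infty\one$, and the
lower limit is treated in the same way.

\subsection{Random reinforcement}
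Let $r_{n,j}\in[0,1)$ be $\cF_n$-measurable, with $\sum_nr_{n,j}=\infty$ and
$\sum_nr_{n,j}^2<\infty$ almost surely. Then $\sum_nR_n\dM_{n+1}$ converges
almost surely, so the last paragraph of the proof of Lemma~\ref{noise} gives
$\bet_n\to\zero$. The deduction of $\osc(\bZ_n)\to0$ from this was pathwise.
Hence, on a non-circular graph, all the differences $Z_{n,i}-Z_{n,j}$ tend to
zero almost surely, even if the steps are chosen by an adversary who observes
the process.

\appendix

\section{Some technical results}

\subsection{The filtered noise}

\begin{lem}\label{noise}
Let Assumption~\ref{A2} hold.
\begin{itemize}
\item[(a)] For each $j$, the condition ``$\sum_mb^{k_{m,j}(\eps)}<\infty$ for
all $\eps>0$'' does not depend on $b\in(0,1)$.
\item[(b)] Under Assumption~\ref{A3}, the process \eqref{filter} tends to
$\zero$ almost surely.
\end{itemize}
\end{lem}

\begin{proof}
We omit the index $j$. Among $k$ non-negative numbers, the largest
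$\lceil k/\ell\rceil$ carry at least a fraction $1/\ell$ of the sum. Hence
$k_m(\eps/\ell)\le k_m(\eps)/\ell+1$ for every integer $\ell\ge1$. So the
condition for $b$ implies the condition for $b^{1/\ell}$, and (a) follows.

For (b), let $\mu_m$ be the largest modulus of the partial sums of
$r_n\Delta M_{n+1}$ over $\cI_m$. Fix $\eps>0$ and put $k=k_m(\eps)$, which
exceeds $1$ for large $m$. If $k=\infty$, then $\mu_m<\eps$. Otherwise the $k-1$
largest steps of the block add up to less than $\eps$. Each remaining step is at
most $\eps/(k-1)$, so their squares add up to at most $2\eps/(k-1)$. The maximal
Azuma--Hoeffding inequality gives $P(\mu_m>2\eps)\le2e^{-\eps(k-1)/4}$. This is
summable in $m$ by (a), so $\mu_m\to0$ almost surely.

Write $\cI_m=[n_m,n_{m+1})$ and $T_n=\sum_{n_m\le i<n}r_i\Delta M_{i+1}$. Within
the block, $\eta_{n+1}-T_{n+1}=(1-r_n)(\eta_n-T_n)-r_nT_n$. Therefore
\[
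|\eta_n|\le\exp\Big(-\sum_{n_m\le i<n}r_i\Big)|\eta_{n_m}|+2\mu_m
\qquad(n_m\le n\le n_{m+1}).
\]
Since $\sum_{n\in\cI_m}r_n\to1$, we conclude that $\eta_n\to0$.
\end{proof}

\subsection{Linear recursions with several time scales}\label{ss:scales}

We keep the notation introduced before Theorem~\ref{T3}. The \emph{pivots} of a
real matrix $B$ are $\Delta_l=B_{ll}-B_{lF}B_{FF}^{-1}B_{Fl}$. We assume that
$\Delta_1,\dots,\Delta_{q-1}$ are invertible. The \emph{elimination matrix} $J$
has the block rows $[-B_{lF}B_{FF}^{-1},\,I,\,0]$. Thus $JB$ is block upper
triangular, with diagonal blocks $\Delta_l$.

\begin{lem}\label{ball}
If all the pivots are positive stable, there are a norm $|\cdot|$ and $\beta'>0$
such that, for all large $n$ and all $\eps>0$, the bounds $|\bx|\le\eps$ and
$\|\bg\|\le\beta'\eps$ imply $|\bx-D_n(B\bx+\bg)|\le\eps$.
\end{lem}

\begin{proof}
Write $B=TU$, where $T$ is block lower triangular with diagonal blocks
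$\Delta_l$, and $U$ is block upper triangular with identity diagonal blocks. By
Lyapunov's theorem, there are $\beta>0$ and a norm on each level for which
$I-t\Delta_l$ has norm at most $1-3\beta t$ for small $t>0$. Let $|\cdot|_*$ be
the maximum of these norms, the $l$-th being multiplied by $\rho^l$. For small
$\rho>0$, the strictly lower block part of $T$ has norm at most $\beta$.

Set $|\bx|=|U\bx|_*$ and $\bh=U\bx$. The ordering of the levels gives
$UD_n=D_n(I+o(1))$, so
\[
U\big(\bx-D_n(B\bx+\bg)\big)=\bh-D_n(I+o(1))(T\bh+\bg).
\]
Suppose that $|\bh|_*\le\eps$ and $|\bg|_*\le\beta\eps$, and let $t$ be the value
of $D_n$ on level $l$. The $l$-th block of the right side has norm at most
$(1-3\beta t)\eps+t(2\beta+o(1))\eps\le\eps$.
\end{proof}

\begin{lem}\label{cov}
Let $\widehat A_n=I-D_n(B+o(1))$ and $\alpha\ge0$. Let $\Omega$ and
$\Lambda_1,\dots,\Lambda_q$ be symmetric matrices with
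\begin{equation}\label{lyap}
\Delta_l\Lambda_l+\Lambda_l\Delta_l^\top-(1-\alpha)\delta_l\Lambda_l
=(J\Omega J^\top)_{ll}\qquad(1\le l\le q).
\end{equation}
\begin{itemize}
\item[(a)] There are symmetric matrices $K_n$ such that
\begin{gather}
K_{n+1}=\widehat A_nK_n\widehat A_n^\top+n^\alpha D_n(\Omega+o(1))D_n,
\label{Krec}\\
n^{-\alpha}D_n^{-1/2}K_nD_n^{-1/2}\to\diag(\Lambda_1,\dots,\Lambda_q).
\label{Klim}
\end{gather}
\item[(b)] Let $\alpha=0$, and let all the matrices $\Delta_l-\delta_lI/2$ be
positive stable. Then the matrices $K_n^*$ given by (a) for $\Omega=I$ satisfy
$c^{-1}D_n\preceq K_n^*\preceq cD_n$ for some $c>0$ and all large $n$. Moreover,
for any $\Omega$, every symmetric solution of \eqref{Krec} satisfies
\eqref{Klim}.
\end{itemize}
\end{lem}

\begin{proof}
(a) By back substitution, there is a block upper triangular matrix $T'$ with
diagonal blocks $\Lambda_l$ such that $(JBT')_{lm}=(J\Omega J^\top)_{lm}$ for
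$l<m$. The matrix $T=T'(J^\top)^{-1}$ is block upper triangular with the same
diagonal blocks. Put $\Theta=(1-\alpha)\diag(\delta_l\Lambda_l)$. Only its last
block can be non-zero, so $J\Theta J^\top=\Theta$. By \eqref{lyap},
$JBT'+(JBT')^\top=J\Omega J^\top+\Theta$, that is,
\[
BT+T^\top B^\top-\Theta=\Omega .
\]
Define the symmetric matrix $K_n$ by $[K_n]_{i,j}=T_{i,j}\,n^{\alpha-\gamma_j}$
for $\gamma_i\le\gamma_j$. Entry by entry, we obtain \eqref{Klim} and
\[
K_n=n^\alpha(T+o(1))D_n,\qquad K_{n+1}-K_n=n^\alpha D_n(-\Theta+o(1))D_n .
\]
The first relation gives
$K_n-\widehat A_nK_n\widehat A_n^\top=n^\alpha D_n(BT+T^\top B^\top+o(1))D_n$.
Adding the second yields \eqref{Krec}.

(b) For $\Omega=I$, the solutions of \eqref{lyap} are positive definite, so the
bounds on $K_n^*$ follow from \eqref{Klim}. Hence, for some $\beta>0$ and all
large $n$,
\[
\widehat A_nK_n^*\widehat A_n^\top\preceq K_{n+1}^*-\tfrac12D_n^2,\qquad
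\beta n^{-\gamma}K_{n+1}^*\preceq\tfrac14D_n^2 .
\]
Let $E_n$ be the difference between a given solution of \eqref{Krec} and the one
from (a). Then $E_{n+1}-\widehat A_nE_n\widehat A_n^\top$ lies between
$\pm\eps_n'D_n^2/4$ for some $\eps_n'\to0$. Let $\eps_n$ be the least number
with $-\eps_nK_n^*\preceq E_n\preceq\eps_nK_n^*$. The inequalities above give
\[
\eps_{n+1}\le(1-\beta n^{-\gamma})\max(\eps_n,\eps_n').
\]
Since $\sum_nn^{-\gamma}=\infty$, we get $\eps_n\to0$.
\end{proof}

\section{Stable convergence and two classical theorems}

Given a random covariance matrix $\Sigma$, a sequence of random vectors
converges \emph{stably} to $\cN(0,\Sigma)$ if, for every event $H$ of positive
probability, its conditional law given $H$ converges weakly to the mixture
$E[\cN(0,\Sigma)\,|\,H]$.

Cram\'er's theorem \cite[Section XV.8]{Fel} states that, if the sum of two
independent real random variables is normal, then each of them is normal or
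constant. The inertia theorem \cite{OS} states that, if $B$ is real, $\Lambda$
is symmetric and $B\Lambda+\Lambda B^\top$ is positive definite, then $\Lambda$
has as many negative eigenvalues as $B$ has eigenvalues with negative real part.

\end{document}
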